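\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\veps}{\varepsilon}
\newcommand{\mbar}{\overline{\mu}}
\newcommand{\tp}{{\sf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Convergence of Wigner and Sample Covariance Spectra Is Equivalent to Convergence of Symmetrised Row Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
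\maketitle

\begin{abstract}
Let $W_n$ be a real symmetric $n\times n$ matrix whose entries on and above the diagonal are i.i.d., with an arbitrary law that may depend on $n$. We show that the empirical spectral distribution of $W_n$ converges if and only if the difference of two independent copies of a row sum converges in distribution. The same criterion holds for sample covariance matrices, and along any subsequence. The main step is to prove, with no moment condition, that the limiting spectral distribution determines the Gaussian variance and the two-sided L\'evy measure of the entries. For a fixed entry law this solves the domain of attraction problem. The only nondegenerate limits for $W_n$ are the semicircle law and the heavy tailed laws of Ben Arous and Guionnet, and the known sufficient conditions are necessary.
\end{abstract}

\section{Introduction and Main Result}

For each $n\in\N$, let $\xi_n$ be a real random variable, about whose law nothing is assumed. Let $W_n$ be the symmetric $n\times n$ matrix with independent copies of $\xi_n$ on and above the diagonal. Let $Y_n$ be a $p\times n$ matrix of independent copies of $\xi_n$, where $p=p_n$ and $p/n\to c\in(0,\infty)$. We study the sample covariance matrix $Y_nY_n^\tp$ through the dilation
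\[
H_n:=\begin{pmatrix}0&Y_n\\ Y_n^\tp&0\end{pmatrix}.
\]
The empirical spectral distribution of a symmetric $N\times N$ matrix $X$ is $\mu_X:=N^{-1}\sum_j\delta_{\lambda_j(X)}$, and its mean is $\mbar_X:=E\mu_X$. Convergence of probability measures always means weak convergence to a probability measure. With $\xi_{n,j}$, $\xi'_{n,j}$ independent copies of $\xi_n$, the symmetrised row sum is
\[
R_n:=\sum_{j=1}^n(\xi_{n,j}-\xi_{n,j}').
\]
Denote by $\KK$ the space of finite Borel measures on $[0,\infty)$, with the topology of weak convergence. For $K\in\KK$ set
\begin{equation}\label{Psi}
\Psi_K(u):=\int_{[0,\infty)}(1-\cos ux)\,\frac{1+x^2}{x^2}\,K(\rmd x),\qquad u\in\R,
\end{equation}
where the integrand equals $u^2/2$ at $x=0$. By the L\'evy--Khintchine theorem, each symmetric infinitely divisible law has characteristic function $e^{-\Psi_K}$ for exactly one $K$. Its Gaussian variance is $K\{0\}$, and its two-sided L\'evy measure is $\Pi(\rmd x):=(1+x^2)x^{-2}K(\rmd x)$, $x>0$.

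For sums of independent variables, the classical theory \cite{GK} lists all possible limits and gives necessary and sufficient conditions for convergence to each of them. For spectra, the sufficient conditions are well understood. Finite variance leads to the laws of Wigner \cite{Wig} and of Marchenko and Pastur \cite{MP}. Regularly varying tails of index $-\alpha\in(-2,0)$ lead to laws predicted by Cizeau and Bouchaud \cite{CB} and established by Ben Arous and Guionnet \cite{BAG}; see also \cite{BDG,BCC1}. Entries whose law depends on $n$, such as those of sparse weighted graphs, are treated in \cite{Ryan,Zak,BGM,Noiry}. Jung \cite{Jung} proved that $\mu_{W_n}$ converges whenever the row sums converge in distribution.

Much less is known in the other direction. Necessary and sufficient conditions for the semicircle law are given by Girko \cite{Girko} and Chin \cite{Chin}, and for the Marchenko--Pastur law by Yaskov \cite{Yas}. If one restricts to $K$ with bounded support, the moment formulae in \cite{Zak} can be inverted one order at a time. But a general L\'evy measure has no moments, and the limiting spectral distribution is then known only through a fixed point equation. To our knowledge it has remained open whether that distribution determines the L\'evy measure, and even whether regular variation is necessary in the theorem of Ben Arous and Guionnet.

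Our starting point is an idea from the theory of trimmed sums. Kesten \cite{Kes}, for random walks, and Fan \cite{Fan}, for L\'evy processes at small times, proved that a sum must converge if it does so after a fixed number of extreme terms are deleted. The trimmed limit has no convenient formula. They therefore look far out in its tail, where the next largest jump accounts for almost everything, and bound the tail of the L\'evy measure above and below in terms of the limit law. Spectra have the same feature. An entry $x$ that is much larger than the rest of its row and column creates two eigenvalues near $\pm x$, a fact familiar from the study of extreme eigenvalues \cite{Sos}.

In \cite{Kes,Fan} an asymptotic comparison is enough, because one law is being observed at every scale. An arbitrary array offers no link between scales, so we have to recover the L\'evy measure exactly. We do this by applying the comparison with one large entry to the \emph{difference} of two candidate L\'evy measures, with an error controlled by that same difference. Our main result is the following.

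\begin{theorem}\label{main}
Let $n\to\infty$ through $\N$ or through any infinite subset of $\N$. Then
\begin{equation}\label{c.row}
R_n \text{ converges in distribution}
\end{equation}
if and only if
\begin{equation}\label{c.wig}
\mu_{W_n} \text{ converges in probability},
\end{equation}
or equivalently,
\begin{equation}\label{c.cov}
\mu_{Y_nY_n^\tp} \text{ converges in probability}.
\end{equation}
In this case $Ee^{\rmi uR_n}\to e^{-2\Psi_K(u)}$ for a unique $K\in\KK$, and almost surely
\[
\mu_{W_n}\to\mu_{K,1}\quad\text{and}\quad\mu_{H_n}\to\mu_{K,c},
\]
where $\mu_{K,c}$ is a symmetric law depending only on $K$ and $c$. Every $K\in\KK$ occurs. For each $c$, the map $K\mapsto\mu_{K,c}$ is a homeomorphism of $\KK$ onto a closed set of probability measures.
\end{theorem}

The forward direction, from \eqref{c.row} to \eqref{c.wig} and \eqref{c.cov}, is essentially contained in the papers cited above. We include a short proof in the form that we need. The converse directions are the purpose of this paper. They depend on the injectivity of $K\mapsto\mu_{K,c}$, which holds in a stronger, local form. Write $\wh\mu$ for the characteristic function of $\mu$.

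\begin{theorem}\label{unique}
Let $K,\wt K\in\KK$, $0<c<\infty$ and $0<L\le\infty$. Then $\wh\mu_{K,c}=\wh\mu_{\wt K,c}$ on $(-L,L)$ if and only if $\Psi_K=\Psi_{\wt K}$ on $(-L,L)$. In particular, $\mu_{K,c}$ determines $K$.
\end{theorem}

When the entries have a fixed law, Theorem \ref{main} gives the domains of attraction.

\begin{corollary}\label{doa}
Suppose $\xi_n=\xi$ for all $n$. The following are equivalent, as $n\to\infty$ through $\N$.
\begin{enumerate}[\rm(a)]
\item For some $a_n\in\R$ and $b_n>0$, the spectral distribution of $(W_n-a_nI)/b_n$ converges in probability to a nondegenerate law.
\item For some $b_n>0$, the spectral distribution of $Y_nY_n^\tp/b_n^2$ converges in probability to a law other than $\delta_0$.
\item Either $\xi$ is nondegenerate and in the domain of attraction of the normal law, or $P(|\xi|>x)$ is regularly varying at $\infty$ with index $-\alpha\in(-2,0)$.
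\end{enumerate}
Up to an affine map, the limit in {\rm(a)} is the semicircle law in the first case of {\rm(c)}, and the law $\mu_\alpha$ of \cite{BAG} in the second.
\end{corollary}

\begin{remark}\label{polya} (Tail asymptotics do not identify the limit)\\
Take $\Psi_K(u)=|u|$ and $\Psi_{\wt K}(u)=|u|\wedge1$. The first exponent belongs to a matrix with Cauchy entries. The second belongs to an Erd\H{o}s--R\'enyi graph of mean degree $1$ whose edge weights have characteristic function $(1-|u|)^+$. By Theorem \ref{unique}, the two limiting spectral distributions are different, but their characteristic functions agree on $[-1,1]$. Their Stieltjes transforms at $\rmi t$ therefore differ by an exponentially small amount as $t\to\infty$. The proof of the converse has to detect differences of this size.
\end{remark}

\section{Preliminary Results}

In this section we show that each of \eqref{c.row}--\eqref{c.cov} confines the L\'evy--Khintchine data of the array to a compact set. As in \cite{Fan}, the point is that the tail of the observed distribution can be bounded below in terms of the tail of a single term. All statements hold along subsequences.

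\subsection{Inequalities for the spectral distributions}

For symmetric $N\times N$ matrices we have the rank inequality (\cite{BS}, Theorem A.43)
\begin{equation}\label{rank}
\sup_{x\in\R}\big|\mu_X(-\infty,x]-\mu_{X'}(-\infty,x]\big|\le \rank(X-X')/N.
\end{equation}
Let $X$ be $W_n$ or $H_n$. The parts of its rows on and to the right of the diagonal are independent, and changing one of them is a perturbation of rank at most $2$. So, as in \cite{BCC2}, the bounded differences inequality gives
\[
P\big(|\mu_X(-\infty,x]-\mbar_X(-\infty,x]|>\veps\big)\le 2e^{-N\veps^2/2}.
\]
By the Borel--Cantelli lemma, convergence of $\mbar_X$ is equivalent to convergence of $\mu_X$, in probability or almost surely. Also, $\mu_{H_n}$ is symmetric, and for bounded $f$,
\[
\int f(\lambda^2)\,\mu_{H_n}(\rmd\lambda)=\frac{2p}{p+n}\int f\,\rmd\mu_{Y_nY_n^\tp}+\frac{n-p}{p+n}f(0).
\]
Hence \eqref{c.wig} and \eqref{c.cov} amount to the convergence of $\mbar_{W_n}$ and $\mbar_{H_n}$, respectively.

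\subsection{Inequalities for the tail of an entry}

\begin{lemma}\label{lower}
Let $Z$ be a $k\times l$ matrix of independent copies of a symmetric random variable $\zeta$. For $t>0$ put $w:=k^{-1}E\tr\big[ZZ^\tp(t^2+ZZ^\tp)^{-1}\big]$. If $w\le l/(8k)$, then
\[
w\ge\frac1{48}\Big(1-\exp\Big\{-\frac l{16}E\big(1\wedge \zeta^2/t^2\big)\Big\}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lower}:]
Let $y$ be the first row of $Z$, let $Z_0$ consist of the other rows, and put $B=(t^2+Z_0^\tp Z_0)^{-1}$ and $Q=\langle y,By\rangle$. The Schur complement formula gives $t^2[(t^2+ZZ^\tp)^{-1}]_{11}=1/(1+Q)$. Thus $w=E[Q/(1+Q)]$.

Since $Z_0^\tp Z_0\le Z^\tp Z$, we have $E\sum_j(1-t^2B_{jj})\le kw\le l/8$. The terms of this sum are nonnegative. By Markov's inequality the sum is at most $l/4$ with probability at least $1/2$, and then the set $J=\{j:t^2B_{jj}\ge1/2\}$ has at least $l/2$ elements.

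Condition on $B$ and on the $|y_j|$. Averaging over the signs of the $y_j$, $Q$ has mean $\overline Q=\sum_jy_j^2B_{jj}$. Its second moment is at most $3\overline Q^2$, because $B_{ij}^2\le B_{ii}B_{jj}$. By the Paley--Zygmund inequality, with conditional probability at least $1/12$,
\[
Q\ge \overline Q/2\ge U:=\frac1{4t^2}\sum_{j\in J}y_j^2.
\]
Therefore $w\ge\frac1{12}E[U/(1+U)]\ge\frac1{24}E(1-e^{-U})$. The row $y$ is independent of $B$, so on $\{|J|\ge l/2\}$,
\[
E(e^{-U}\mid B)\le\exp\Big\{-\frac l2E\big(1-e^{-\zeta^2/4t^2}\big)\Big\}.
\]
The lemma follows from $1-e^{-v/4}\ge(1\wedge v)/8$, $v\ge0$.
\end{proof}

Let $\xi_n'$ be an independent copy of $\xi_n$, and consider the condition
\begin{equation}\label{tight}
\lim_{t\to\infty}\limsup_{n\to\infty}\ nE\big(1\wedge(\xi_n-\xi_n')^2/t^2\big)=0.
\end{equation}

\begin{lemma}\label{tightness}
Condition \eqref{tight} holds if $(R_n)$ is tight, or if $(\mbar_{H_n})$ is tight, or if $(\mbar_{W_n-a_nI})$ is tight for some constants $a_n$.
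\end{lemma}

\begin{proof}[Proof of Lemma \ref{tightness}:]
Let $\varphi_n$ be the characteristic function of $\xi_n$. If $(R_n)$ is tight, the functions $|\varphi_n|^{2n}$ are equicontinuous at $0$. Since $|\varphi_n|^{2n}\le\exp\{-n(1-|\varphi_n|^2)\}$, it follows that $n(1-|\varphi_n(u)|^2)\to0$ as $u\to0$, uniformly in $n$. Average over $u\in[0,1/t]$ and use $1-v^{-1}\sin v\ge(1\wedge v^2)/7$ to get \eqref{tight}.

In the second case let $Z_n=Y_n$. In the third, let $Z_n$ be the upper right $\lfloor n/2\rfloor\times\lceil n/2\rceil$ block of $W_n$, which contains no diagonal entry. Write $N(Z,t)$ for the number of singular values of $Z$ that exceed $t$. This number cannot increase on passing to a submatrix, so in both cases
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\ EN(Z_n,t)/n=0.
\]
The same is true of $Z=Z_n-Z_n'$, where $Z_n'$ is an independent copy, since $N(Z,2t)\le N(Z_n,t)+N(Z_n',t)$. For this $Z$, with $k$ rows, the quantity $w$ of Lemma \ref{lower} is at most $EN(Z,\sqrt t)/k+1/t$. So it tends to $0$ as $n\to\infty$ and then $t\to\infty$. Both dimensions of $Z$ are of order $n$, and Lemma \ref{lower} gives \eqref{tight}.
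\end{proof}

\subsection{Centering the entries}

Let $\chi(x):=(-1)\vee(x\wedge1)$. Given centering constants $v_n$, define
\begin{equation}\label{Kn}
\eta_n:=\xi_n-v_n\quad\text{and}\quad K_n(\rmd x):=\frac{nx^2}{1+x^2}\,P(|\eta_n|\in\rmd x).
\end{equation}

\begin{lemma}\label{centre}
Assume \eqref{tight}. Then the $v_n$ can be chosen, with $v_n=0$ if $\xi_n$ is symmetric, so that $nE\chi(\eta_n)\to0$ and $(K_n)$ is relatively compact in $\KK$. Along any subsequence on which $K_n\to K$, we have $Ee^{\rmi uR_n}\to e^{-2\Psi_K(u)}$ for all $u$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{centre}:]
Let $\eta_n^0$ be $\xi_n$ minus a median, which we take to be $0$ in the symmetric case. Since $P(|\eta_n^0|>x)\le2P(|\xi_n-\xi_n'|>x)$, condition \eqref{tight} holds with $\eta_n^0$ in place of $\xi_n-\xi_n'$. In particular $E\chi(\eta_n^0)^2=O(1/n)$, so $d_n:=E\chi(\eta_n^0)=O(n^{-1/2})$. Put $\eta_n=\eta_n^0-d_n$. Then \eqref{tight} also holds with $\eta_n$ in place of $\xi_n-\xi_n'$. This says that the $K_n$ have bounded total mass and are tight.

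For $|d|\le1/2$, the function $\chi(x-d)-\chi(x)+d$ vanishes on $[-1/2,1/2]$ and is bounded by $|d|$. So for large $n$,
\[
|E\chi(\eta_n)|\le|d_n|\,P(|\eta_n^0|>1/2)=O(n^{-3/2}).
\]
Finally let $\phi_n=Ee^{\rmi u\eta_n}$, with $u$ fixed. As $|e^{\rmi ux}-1-\rmi u\chi(x)|\le C(1\wedge x^2)$, we have $1-\phi_n=O(1/n)$. The integrand in \eqref{Psi} is bounded and continuous, so if $K_n\to K$,
\[
n(1-|\phi_n|^2)=2\Psi_{K_n}(u)-n|1-\phi_n|^2\to2\Psi_K(u).
\]
Since $Ee^{\rmi uR_n}=|\phi_n|^{2n}$, the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{main}: Forward Direction}

We construct the limit laws by deleting the large entries and applying the moment method of \cite{Ryan,Zak} to what remains.

\begin{lemma}\label{forward}
In the notation \eqref{Kn}, suppose that $nE\chi(\eta_n)$ is bounded and $K_n\to K$. Then $\mbar_{H_n}\to\mu_{K,c}$ and $\mbar_{W_n}\to\mu_{K,1}$, where $\mu_{K,c}$ is a symmetric law depending only on $K$ and $c$.
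\end{lemma}

\begin{proof}[Proof of Lemma \ref{forward}:]
Take $r>1$ with $K\{r\}=0$, and put
\[
\zeta_n=\eta_n{\bf 1}_{\{|\eta_n|\le r\}}-E\big(\eta_n{\bf 1}_{\{|\eta_n|\le r\}}\big).
\]
The expectation subtracted here is $O(1/n)$, because it differs from $E\chi(\eta_n)$ by at most $rP(|\eta_n|>1)$. Hence $nE|\zeta_n|^j$ is bounded for each $j\ge2$, and
\[
nE\zeta_n^{2j}\to q_j:=\int_{[0,r]}x^{2j-2}(1+x^2)K(\rmd x),\qquad j\ge1.
\]
Let $W_n^r$ and $H_n^r$ be the matrices obtained by making this replacement in each entry of $W_n$ and $Y_n$.

Expand a moment of $\mbar_{W_n^r}$ or $\mbar_{H_n^r}$ as a sum over closed walks, and group together walks that differ only by a relabelling of vertices. A class in which some edge is used just once contributes $0$. Any other class, with $v$ vertices and $e$ distinct edges including loops, contributes $O(n^{v-1-e})$. So only walks on trees survive in the limit, and these use each edge an even number of times. Suppose such a walk uses its edges $2j_1,\dots,2j_e$ times, and has $v'$ vertices at even distance and $v''$ at odd distance from its starting point. Its limiting contribution is
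\[
q_{j_1}\cdots q_{j_e}\ \text{ for }W_n^r,\qquad\text{and}\qquad
\frac{c^{v'}+c^{v''}}{1+c}\,q_{j_1}\cdots q_{j_e}\ \text{ for }H_n^r.
\]
These agree when $c=1$. The odd moments tend to $0$. The limiting moment of order $2k$ is at most $C^k(2k)^{2k}$, so Carleman's condition holds. Thus $\mbar_{H_n^r}$ converges to a symmetric law depending only on $K$, $c$ and $r$, and $\mbar_{W_n^r}$ converges to the same law with $c=1$.

Now $W_n-W_n^r$ is a constant matrix plus a matrix supported on the entries where $|\eta_n|>r$, and likewise for the blocks of $H_n-H_n^r$. By \eqref{rank}, the mean spectral distribution functions before and after the replacement differ by at most $2/n+2nP(|\eta_n|>r)$. The limit superior of this bound is at most $4K(r,\infty)$, which tends to $0$ as $r\to\infty$. Since the L\'evy metric is complete, $\mbar_{H_n}$ and $\mbar_{W_n}$ converge, and their limits are the limits as $r\to\infty$ of the laws just found.
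\end{proof}

\begin{lemma}\label{cont}
For every $K\in\KK$ there are symmetric $\xi_n$ for which $K_n\to K$, with $v_n=0$. The map $K\mapsto\mu_{K,c}$ is continuous.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cont}:]
Let $K_n$ be the image of $K$ under $x\mapsto x\vee n^{-1/4}$. For large $n$ the measure $n^{-1}(1+x^2)x^{-2}K_n(\rmd x)$ has mass less than $1$. Add an atom at $0$ to make it the law of $|\xi_n|$, and attach an independent symmetric sign.

Next let $K^{j}\to K$, and fix metrics for weak convergence. Using the array just constructed for $K^j$, choose $n_j\uparrow\infty$ and symmetric $\xi_{n_j}$ such that
\begin{equation}\label{diag}
{\rm dist}(K_{n_j},K^j)\le1/j\quad\text{and}\quad{\rm dist}(\mbar_{H_{n_j}},\mu_{K^j,c})\le1/j.
\end{equation}
Lemma \ref{forward}, applied along $(n_j)$, shows that $\mu_{K^j,c}\to\mu_{K,c}$.
\end{proof}

Suppose now that \eqref{c.row} holds. By Lemmas \ref{tightness} and \ref{centre}, $(K_n)$ is relatively compact, and for each limit point $K$ the limit of $R_n$ has characteristic function $e^{-2\Psi_K}$. This determines $K$, so $K_n\to K$. Lemma \ref{forward} then gives \eqref{c.wig} and \eqref{c.cov}, with the stated limits. Every $K$ occurs, by Lemma \ref{cont}.

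\section{Proof of Theorem \ref{main}: Converse Direction}\label{s.conv}

Suppose that \eqref{c.wig} or \eqref{c.cov} holds. By Lemmas \ref{tightness} and \ref{centre}, $(K_n)$ is again relatively compact. By Lemma \ref{forward}, all its limit points $K$ give the same $\mu_{K,1}$, or the same $\mu_{K,c}$. Once Theorem \ref{unique} is known, we can conclude that $K_n$ converges, and then \eqref{c.row} follows from Lemma \ref{centre}. So our task is to prove Theorem \ref{unique}.

Fix $c$ and put $\gamma=2c/(1+c)$. We measure the tails of $K$ and of $\mu_{K,c}$ at level $t>0$ by
\begin{align}
\psi_K(t)&:=\int\frac{1+x^2}{t^2+x^2}\,K(\rmd x)=t\int_0^\infty e^{-tu}\,\Psi_K(u)\,\rmd u,\label{psi}\\
m_K(t)&:=\int\frac{\lambda^2}{t^2+\lambda^2}\,\mu_{K,c}(\rmd\lambda)=t\int_0^\infty e^{-tu}\big(1-\wh\mu_{K,c}(u)\big)\rmd u.\label{m}
\end{align}
Both tend to $0$ as $t\to\infty$. For two measures $K,\wt K\in\KK$, abbreviate
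\[
\Delta:=\psi_{\wt K}-\psi_K,\qquad \delta:=m_{\wt K}-m_K,\qquad
M(t):=\sup_{s\ge t}|\Delta(s)|,\qquad M_1(t):=\sup_{s\ge t}|\Delta'(s)|.
\]

We begin with the effect of a single entry. For a symmetric matrix $X$ let
\[
F_t(X):=\tr\big[X^2(t^2+X^2)^{-1}\big]=-t\,\frac{\partial}{\partial t}\log\big|\det(I+\rmi X/t)\big|.
\]
Let $H$ be the dilation of any real $p\times n$ matrix. Take an index $j$ in its first block and an index $k$ in its second, and put $\mathcal E=e_je_k^\tp+e_ke_j^\tp$. With $G=(H-\rmi t)^{-1}$ and $g_l=t[(t^2+H^2)^{-1}]_{ll}$, define
\begin{equation}\label{defs}
T=(g_jg_k)^{-1/2},\qquad\kappa=\frac{tT'}{T},\qquad\beta=G_{jk},\qquad S=(H^2)_{jj}+(H^2)_{kk},
\end{equation}
where primes denote derivatives in $t$. Note that $S$ is the sum of the squares of the entries in rows $j$ and $k$ of $H$. It does not depend on $t$.

\begin{lemma}\label{entry}
\begin{enumerate}[\rm(a)]
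\item We have $t\le T\le t+S/t$, $|\kappa|\le1$ and $1-\kappa\le S/t^2$.
\item For $t,r>0$ there is a constant $C$, depending only on $t$ and $r$, such that for $|x|\le r$,
\[
\Big|F_t(H+x\mathcal E)-F_t(H)-2\kappa\frac{x^2}{T^2+x^2}\Big|\le C(|\beta|+|\beta'|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{entry}:]
(a) Let $\rho_l$ be the spectral measure of $H$ at $e_l$, and let $S_l=\int\lambda^2\rho_l(\rmd\lambda)=(H^2)_{ll}$. Then $g_l=\int t(t^2+\lambda^2)^{-1}\rho_l(\rmd\lambda)$. Jensen's inequality gives $t\le1/g_l\le t+S_l/t$, and the bounds on $T$ follow. Next, $\kappa=(\kappa_j+\kappa_k)/2$ with $\kappa_l=-tg_l'/g_l$, and differentiation shows that
\[
(1-\kappa_l)\,g_l=\int\frac t{t^2+\lambda^2}\cdot\frac{2\lambda^2}{t^2+\lambda^2}\,\rho_l(\rmd\lambda).
\]
Hence $0\le1-\kappa_l\le2$. The first factor in the integrand decreases in $\lambda^2$ and the second increases. So the integral is at most the product of their integrals, and $1-\kappa_l\le2S_l/t^2$.

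(b) We have $G=(H+\rmi t)(t^2+H^2)^{-1}$, and $H^2$ is block diagonal. Therefore $G_{ll}=\rmi g_l$ and $\beta$ is real. The determinant formula for a perturbation of rank two gives
\[
D:=\frac{\det(H+x\mathcal E-\rmi t)}{\det(H-\rmi t)}=(1+xG_{jk})^2-x^2G_{jj}G_{kk}=(1+x\beta)^2+x^2/T^2.
\]
Put $D_0=1+x^2/T^2$. Then
\[
F_t(H+x\mathcal E)-F_t(H)=-t\,\frac{D'}{D}\qquad\text{and}\qquad 2\kappa\frac{x^2}{T^2+x^2}=-t\,\frac{D_0'}{D_0}.
\]
Suppose $|\beta|\le1/(2r)$. Then $D\ge1/4$, $D_0\ge1$, $|D-D_0|\le3r|\beta|$ and $|D'-D_0'|\le3r|\beta'|$. Also $|D_0'|\le2r^2/t^3$, by (a). These bounds give the claim. If instead $|\beta|>1/(2r)$, use the fact that $|F_t(H+x\mathcal E)-F_t(H)|\le4$, by \eqref{rank}. The left hand side in (b) is then at most $6\le12r|\beta|$.
\end{proof}

An isolated entry $x$ would add exactly $2x^2/(t^2+x^2)$ to $F_t$. Lemma \ref{entry} says that, up to an error controlled by $\beta$, the rest of the matrix only multiplies this by $\kappa$ and moves $t$ to $T$. It is essential that the move is \emph{to the right} and has size $O(1/t)$.

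To sum these effects we make the temporary assumption that
\begin{equation}\label{supp}
K\text{ and }\wt K\text{ are supported in a compact subset of }(0,\infty).
\end{equation}
It is removed in Section \ref{s.remove}. We interpolate between the two entry laws, as in Lindeberg's method \cite{Cha} and the interpolation method for sparse graphs \cite{BGT}.

\begin{lemma}\label{compare}
Assume \eqref{supp}. Then for all $t>0$ and $a>0$,
\begin{equation}\label{comp1}
|\delta(t)|\le\gamma M(t)
\end{equation}
and
\begin{equation}\label{comp2}
\big|\gamma^{-1}\delta(t)-\Delta(t)\big|\le\Big(4(1+c)\big(\psi_K(a)+\psi_{\wt K}(a)\big)+\frac{a^2}{t^2}\Big)M(t)+\frac{a^2}{t}M_1(t).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{compare}:]
Under \eqref{supp} the L\'evy measures $\Pi$ and $\wt\Pi$ are finite. Take $n$ at least twice as large as their masses. For $0\le\theta\le1$, let $P_\theta$ be the law under which the entries of $Y_n$ are independent, with distribution $((1-\theta)\Pi+\theta\wt\Pi)/n$ on $(0,\infty)$ and the remaining mass at $0$. Lemma \ref{forward} applies at $\theta=0$ and $\theta=1$, with $v_n=0$, and gives
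\[
\delta(t)=\lim_{n\to\infty}\frac1{p+n}\int_0^1\frac{\rmd}{\rmd\theta}E_\theta F_t(H_n)\,\rmd\theta.
\]
Let $H$ be $H_n$ with the $(1,1)$ entry of $Y_n$ replaced by $0$, and let $j,k$ be the corresponding indices. The $pn$ entries contribute equally to the derivative, so
\[
\frac{\rmd}{\rmd\theta}E_\theta F_t(H_n)=p\int E_\theta\big[F_t(H+x\mathcal E)-F_t(H)\big]\,(\wt\Pi-\Pi)(\rmd x).
\]

We show that $\beta$ and $\beta'=\rmi(G^2)_{jk}$ are negligible. Each row of $(H_n-\rmi t)^{-1}$ has Euclidean norm at most $1/t$, and the $n$ columns of $Y_n$ are exchangeable. So the $(j,k)$ entry of this resolvent has second moment at most $1/(nt^2)$. The law of $H$ is that of $H_n$ conditioned on an event of probability at least $1/2$. Hence $E_\theta|\beta|^2\le2/(nt^2)$, and in the same way $E_\theta|\beta'|^2\le2/(nt^4)$.

Since $\int x^2(T^2+x^2)^{-1}(\wt\Pi-\Pi)(\rmd x)=\Delta(T)$, Lemma \ref{entry}(b) now gives
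\begin{equation}\label{ident}
\delta(t)=\gamma\lim_{n\to\infty}\int_0^1E_\theta\big[\kappa\,\Delta(T)\big]\,\rmd\theta.
\end{equation}
As $|\kappa|\le1$ and $T\ge t$, this proves \eqref{comp1}.

For \eqref{comp2}, we always have $|\kappa\Delta(T)-\Delta(t)|\le2M(t)$. On the event $\{S\le a^2\}$, Lemma \ref{entry}(a) gives the better bound
\[
|\kappa\Delta(T)-\Delta(t)|\le(1-\kappa)|\Delta(T)|+|\Delta(T)-\Delta(t)|\le\frac{a^2}{t^2}M(t)+\frac{a^2}tM_1(t).
\]
The variable $S$ is a sum of at most $p+n$ squared entries, and $1\wedge v\le2v/(1+v)$. Therefore
\[
P_\theta(S>a^2)\le E_\theta(1\wedge S/a^2)\le2\,\frac{p+n}n\big(\psi_K(a)+\psi_{\wt K}(a)\big).
\]
Substituting these three bounds in \eqref{ident} gives \eqref{comp2}.
\end{proof}

\begin{remark}
Compare $K$ with the zero measure. Then $M(t)=\psi_K(t)$ and $M_1(t)\le2\psi_K(t)/t$, so \eqref{comp2} gives $m_K(t)\sim\gamma\psi_K(t)$ as $t\to\infty$. This is the counterpart for spectra of the two-sided tail bounds in Section 4 of \cite{Fan}. For two general measures, $\Delta$ may oscillate and may be exponentially small, as in Remark \ref{polya}. Then there is no obvious bound for $M_1$ in terms of $M$, and a further argument is required.
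\end{remark}

\section{Extra Argument for Exact Recovery}\label{s.extra}

In this section $K$ and $\wt K$ are any two elements of $\KK$ for which \eqref{comp1} and \eqref{comp2} hold. We show that $M_1(t)=O(\sqrt t\,M(t))$ along a suitable sequence, which is enough to absorb the last term of \eqref{comp2}.

The first lemma is a standard property of Laplace transforms. It plays the same part in the local Borg--Marchenko theorem \cite{Sim,Ben}, of which Theorem \ref{unique} is an analogue. For a continuous function $h$ on $[0,\infty)$, put $\ell(h):=\inf\{u\ge0:h(u)\ne0\}$, with $\ell(0)=\infty$.

\begin{lemma}\label{laplace}
Let $h$ be continuous with $|h(u)|\le C(1+u^2)$, and let $f(z)=z\int_0^\infty e^{-zu}h(u)\rmd u$. Then
\[
\limsup_{t\to\infty}t^{-1}\log|f(t)|=-\ell(h).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{laplace}:]
The upper bound is immediate. For the lower bound, suppose $f(t)=O(e^{-Lt})$ with $L>0$. We show that $h=0$ on $[0,L]$. The entire function
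\[
\Phi(z):=\int_0^Le^{z(L-u)}h(u)\,\rmd u
\]
has exponential type and is bounded on $\{\re z\le1\}$. For real $t\ge1$ it equals $e^{Lt}f(t)/t-\int_L^\infty e^{-t(u-L)}h(u)\rmd u$, so it is bounded on $[1,\infty)$ too. By the Phragm\'en--Lindel\"of theorem it is bounded in the two remaining quadrants. Hence $\Phi$ is constant, and letting $z\to-\infty$ shows that $\Phi=0$. So $h$ vanishes on $[0,L]$.
\end{proof}

Let $\Omega:=\{z\in\mathbb C:\re z\ge1,\ |\im z|\le\re z\}$.

\begin{lemma}\label{twoconst}
Let $f$ be analytic in a neighbourhood of $\Omega$, with $|f|\le B$ on $\Omega$. Suppose that $|f|\le\veps$ on $[\tau,\infty)$, where $\tau\ge4$ and $0<\veps\le B$. Then
\[
|f'(s)|\le\sqrt\tau\,\veps\,(B/\veps)^{4/\tau}\qquad\text{for all }s\ge\tau+1.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{twoconst}:]
Put $\omega(z)=\re\sqrt{\tau-z}$, with the principal branch. This function is continuous and nonnegative, vanishes on $[\tau,\infty)$, and is harmonic elsewhere. On the vertical part of $\partial\Omega$ we have $\omega\ge\sqrt{\tau-1}$. On the two slanting rays, $|\tau-z|\ge\tau/\sqrt2$ and $|\arg(\tau-z)|\le3\pi/4$, so $\omega\ge2^{-1/4}\cos(3\pi/8)\sqrt\tau$. Thus $\omega\ge\sqrt\tau/4$ on $\partial\Omega$.

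It follows that
\[
\log|f(z)|-\log\veps-\frac4{\sqrt\tau}\,\omega(z)\log(B/\veps)
\]
is subharmonic and bounded above in the interior of $\Omega\setminus[\tau,\infty)$, and is at most $0$ at every finite boundary point. By the extended maximum principle (\cite{Ran}, Theorem 3.6.9), which allows the exceptional boundary point $\infty$, it is at most $0$ throughout.

Let $s\ge\tau+1$ and $|z-s|=\tau^{-1/2}$. Write $\sqrt{\tau-z}=\omega+\rmi y$. Then $y^2\ge\re z-\tau\ge1/2$ and $2\omega|y|=|\im z|\le\tau^{-1/2}$, so $\omega(z)\le\tau^{-1/2}$. Hence $|f|\le\veps(B/\veps)^{4/\tau}$ on this circle, and Cauchy's estimate gives the result.
\end{proof}

\begin{lemma}\label{exact}
If \eqref{comp1} and \eqref{comp2} hold for all $t,a>0$, then
\[
\ell(\Psi_{\wt K}-\Psi_K)=\ell(\wh\mu_{K,c}-\wh\mu_{\wt K,c}).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{exact}:]
Call the two sides $\ell_\Psi$ and $\ell_\mu$. By \eqref{psi}, \eqref{m} and Lemma \ref{laplace}, they are the exponential rates of decay of $\Delta$ and $\delta$. So \eqref{comp1} gives $\ell_\mu\ge\ell_\Psi$. Suppose the inequality is strict, and choose $L$ with $\ell_\Psi<L<\ell_\mu$. Then
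\begin{equation}\label{rates}
\sup_{s\ge t}|\delta(s)|=o(e^{-Lt})\qquad\text{and}\qquad\limsup_{\tau\to\infty,\ \tau\in\N}e^{L\tau}M(\tau)=\infty.
\end{equation}

Fix $a$ so large that the coefficient of $M(t)$ in \eqref{comp2} is at most $1/2$ for all large $t$. Apply \eqref{comp2} at each $s\ge t$ and take the supremum. Since $M$ and $M_1$ are finite and nonincreasing, we obtain, for large $t$,
\begin{equation}\label{absorb}
M(t)\le\frac2\gamma\,\sup_{s\ge t}|\delta(s)|+\frac{2a^2}t\,M_1(t).
\end{equation}

The unbounded sequence $e^{L\tau}M(\tau)$ has infinitely many record values greater than $1$. So there are infinitely many integers $\tau$ such that, with $t=\tau+1$,
\begin{equation}\label{good}
M(t)\ge e^{-Lt}\qquad\text{and}\qquad M(\tau)\le e^LM(t).
\end{equation}
The function $\Delta$ extends analytically to $\{\re z>0\}$ by \eqref{psi}. On $\Omega$ we have $\re z^2\ge0$, and hence $|z^2+x^2|\ge1\vee x^2$. So $|\Delta|\le B$ on $\Omega$, where $B$ is twice the total mass of $K+\wt K$. Apply Lemma \ref{twoconst} with $\veps=M(\tau)\ge e^{-L(\tau+1)}$. The factor $(B/\veps)^{4/\tau}$ stays bounded, so for the large $\tau$ satisfying \eqref{good},
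\[
M_1(t)\le C\sqrt\tau\,M(\tau)\le Ce^L\sqrt t\,M(t),
\]
with $C$ independent of $\tau$. Along these values of $t$, the second term on the right of \eqref{absorb} is therefore $O(t^{-1/2}M(t))$. The first is $o(M(t))$, by \eqref{rates} and \eqref{good}. Since $M(t)>0$, this is a contradiction.
\end{proof}

All the functions in Lemma \ref{exact} are even. So its conclusion is exactly the statement of Theorem \ref{unique} for the pair $K,\wt K$.

\section{Remove the Support Assumption}\label{s.remove}

It remains to prove \eqref{comp1} and \eqref{comp2} for arbitrary $K,\wt K\in\KK$. Their constants do not involve the supports, so we can approximate. Let $K^j$ and $\wt K^j$ be the images of $K$ and $\wt K$ under $x\mapsto(x\vee j^{-1})\wedge j$. They satisfy \eqref{supp} and converge weakly to $K$ and $\wt K$. By Lemma \ref{cont}, $m_{K^j}(t)\to m_K(t)$ for each $t>0$.

For fixed $t>0$, the kernel $(1+x^2)/(s^2+x^2)$ and its derivative in $s$ are bounded and Lipschitz in $x$, uniformly in $s\ge t$. By dominated convergence, $\psi_{K^j}\to\psi_K$ and $\psi_{K^j}'\to\psi_K'$ uniformly on $[t,\infty)$. The same holds for $\wt K$. So every term of \eqref{comp1} and \eqref{comp2} for the pair $K^j,\wt K^j$ converges to the corresponding term for $K,\wt K$. Both inequalities therefore hold in general, and Lemma \ref{exact} proves Theorem \ref{unique}.

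As explained at the start of Section \ref{s.conv}, this gives the converse directions of Theorem \ref{main}. It also shows that $K\mapsto\mu_{K,c}$, which is continuous by Lemma \ref{cont}, is injective. Finally, suppose $\mu_{K^j,c}\to\mu$ for some sequence $K^j$ in $\KK$, and choose symmetric $\xi_{n_j}$ as in \eqref{diag}. Then $\mbar_{H_{n_j}}\to\mu$. The proof of the converse, along $(n_j)$, shows that $K_{n_j}$ converges to some $K$ with $\mu_{K,c}=\mu$. Hence $K^j\to K$. So the range is closed and the inverse map is continuous, and Theorem \ref{main} is proved in full. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{doa}:]
We apply the preceding results to the array $\xi/b_n$, and $R_n$, $\eta_n$, $v_n$, $K_n$ now refer to that array.

Assume (a), with limit $\mu$. By Lemmas \ref{tightness}, \ref{centre} and \ref{forward}, the sequence $\mbar_{W_n/b_n}$ is tight and all its limit points are symmetric. So $a_n/b_n$ is bounded, and if $a$ is one of its limit points, then $\mu$ is symmetric about $-a$. A probability measure has at most one centre of symmetry. Therefore $a_n/b_n$ converges, and we may take $a_n=0$.

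Under (a) or (b), Theorem \ref{main} now shows that $R_n$ converges and that $K_n\to K$. Here $K\ne0$, since $\mu_{0,c}=\delta_0$. Thus $R_n$ is a normed sum of i.i.d.\ symmetric variables with a nondegenerate limit. By the classical theory \cite{GK}, that limit is stable with some index $\alpha\in(0,2]$, and $b_n\to\infty$. Since $\eta_n$ and $\xi/b_n$ both tend to $0$ in probability, $v_n\to0$.

If $\alpha<2$, the convergence of $K_n$ gives $nP(|\xi|>xb_n)\to Cx^{-\alpha}$ for all $x>0$, with $C>0$. So $|\xi|$ is in the maximum domain of attraction of a Fr\'echet law, and by Gnedenko's theorem \cite{Gne} its tail is regularly varying with index $-\alpha$. If $\alpha=2$, then $K=\sigma^2\delta_0$ with $\sigma>0$. Together with $nE\chi(\eta_n)\to0$, this gives $n(Ee^{\rmi u\eta_n}-1)\to-\sigma^2u^2/2$. So $\xi$ is in the domain of attraction of the normal law. This proves (c).

Conversely, assume (c), and let $\xi'$ be an independent copy of $\xi$. Then $\xi-\xi'$ is in the domain of attraction of a symmetric stable law. This is immediate in the first case, and in the second it follows from $P(|\xi-\xi'|>x)\sim2P(|\xi|>x)$. So \eqref{c.row} holds for suitable $b_n$, with $K\ne0$. By Theorem \ref{unique}, the symmetric law $\mu_{K,c}$ is not $\delta_0$, and (a) and (b) follow. The limits depend only on $K$ and $c$, so they can be identified by taking Gaussian entries \cite{Wig} or Pareto entries \cite{BAG}.
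\end{proof}

\end{document}
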